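\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eF}{e_{\mathbb{F}}}
\newcommand{\e}{\varepsilon}
\renewcommand{\bar}{\overline}

\begin{document}
\title[Short sum discrepancy in function fields]{A short proof of the classification of bounded short sum discrepancy in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Mangerel and Ter\"av\"ainen showed that the completely multiplicative functions of modulus one on $\mb{F}_q[t]$ with bounded short interval sums are exactly the twisted modified characters of prime power modulus. We give a short proof whose only deep input is Weil's Riemann hypothesis. A direct argument replaces the appeal to the logarithmic Elliott theorem, and the whole pretentious case follows from one application of Bessel's inequality.

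The proof gives more: for every other function, the sums over intervals of size $q^H$ have mean square $\gg H$ along a sequence of degrees. We also deduce in under a page that the lexicographic discrepancy is always infinite.
\end{abstract}

\subjclass[2020]{11T55, 11K38, 11N37}
\maketitle

\section{Introduction and Results}

Erd\H{o}s asked whether every sequence of signs has unbounded sums along homogeneous arithmetic progressions. Tao~\cite{TaoEDP}, building on the Polymath 5 project, proved that it does. The central case is that of completely multiplicative functions with values in the unit circle $S^1$, and the central tool is the logarithmically averaged two-point Elliott conjecture~\cite{TaoElliott}.

Over function fields there are exceptions. Fix a prime power $q$. Let $\mc{M}$ be the set of monic polynomials in $\mb{F}_q[t]$, and $\mc{M}_n$ the subset of those of degree $n$. Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT} introduced the \emph{short sum discrepancy}
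\[
\mc{S}_f:=\limsup_{H\to\infty}\,\limsup_{n\to\infty}\,\sup_{D\in\mc{M},\,G\in\mc{M}_n}\Big|\sum_{\deg M<H}f(D(G+M))\Big|,
\]
where $M$ runs over all polynomials of degree less than $H$, including $0$. They determined the completely multiplicative $f:\mc{M}\to S^1$ for which it is finite. (For such $f$ the dilation $D$ plays no role.) The purpose of this paper is to give a simpler proof of their result.

\subsection{Functions of bounded short sum discrepancy}

For real-valued functions the classification reads as follows~\cite[Corollary 1.2]{KMT}. Short interval characters are defined in Section~\ref{sec:notation}.

\begin{cor}[The real case]\label{cor:real}
A completely multiplicative $f:\mc{M}\to\{-1,+1\}$ has $\mc{S}_f<\infty$ if and only if, for some prime $P$, it agrees at all other primes with $G\mapsto\chi(G)\xi(G)(-1)^{j\deg G}$, where $\chi$ is a primitive Dirichlet character modulo a positive power of $P$, $\xi$ is a short interval character and $j\in\{0,1\}$. For odd $q$, necessarily $\xi\equiv1$.
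\end{cor}

This is a special case of~\cite[Theorem 1.3]{KMT}, which we prove in a stronger, mean square form. Put
\[
V_f(H):=\limsup_{n\to\infty}\,q^{-n}\sum_{G\in\mc{M}_n}\Big|\sum_{\deg M<H}f(G+M)\Big|^2,
\]
so that $\limsup_{H\to\infty}V_f(H)\le\mc{S}_f^2$.

\begin{thm}[The classification]\label{thm:main}
A completely multiplicative $f:\mc{M}\to S^1$ has $\mc{S}_f<\infty$ if and only if
\begin{equation}\label{eq:form}
f(P')=\chi(P')\xi(P')e^{2\pi i\theta\deg P'}\quad\text{for all primes }P'\ne P,
\end{equation}
for some prime $P$, primitive Dirichlet character $\chi$ modulo $P^k$ with $k\ge1$, short interval character $\xi$ and $\theta\in[0,1]$. More precisely:
\begin{enumerate}
\item[a)] if $f$ has the form~\eqref{eq:form}, then $\mc{S}_f\le q^{k\deg P}$;
\item[b)] otherwise $V_f(H)\gg_f H$ for all sufficiently large $H$.
\end{enumerate}
\end{thm}

In~\cite{KMT}, rates of growth for short sums are stated only for modified characters.

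\subsection{The lexicographic ordering}

Fix a bijection $\langle\cdot\rangle:\mb{F}_q\to\{0,\dots,q-1\}$ with $\langle0\rangle=0$, and number all polynomials by $\langle\sum_jb_jt^j\rangle:=\sum_j\langle b_j\rangle q^j$. Our method also shortens the proof of~\cite[Theorem 1.5]{KMT}, which answered a question of Liu and Wooley.

\begin{thm}[Lexicographic sums are unbounded]\label{thm:lex}
Every completely multiplicative $f:\mc{M}\to S^1$ satisfies
\[
\mc{L}_f:=\sup_{N\ge1}\Big|\sum_{G\in\mc{M},\ \langle G\rangle\le N}f(G)\Big|=\infty.
\]
\end{thm}

\section{Strategy of Proofs}

We keep the division, used in~\cite{TaoEDP} and~\cite{KMT}, according to whether or not $f$ pretends to be a character.

\subsection{The non-pretentious case}

Here~\cite{KMT} quotes the function field Elliott theorem from the companion paper~\cite{KMTcorr}. Its proof passes through a quantitative Matom\"aki--Radziwi\l\l{} theorem, a circle method estimate for short exponential sums of $f$, and the entropy decrement argument.

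We need the correlations of $f$ to vanish only along one sequence of scales, with no rate, and this can be proved directly. The limiting correlations $c(B)$ are the Fourier coefficients of a measure $\sigma$. A weak estimate for short sums (Lemma~\ref{lem:short}) shows that $\sigma$ gives no mass to rational points. Hence the average of $c(PB)$ over primes $P$ tends to zero for $B\ne0$. An entropy inequality (Lemma~\ref{lem:entropy}) shows that $\sum_Pq^{-\deg P}|c(B)-c(PB)|^2$ converges. Thus $c(B)=0$.

The ideas behind these lemmas are not new. Lemma~\ref{lem:short} uses the decomposition and amplification of Matom\"aki and Radziwi\l\l{}~\cite{MR}. As in Tao's expository treatments, the Tur\'an--Kubilius inequality takes the place of Ramar\'e's identity, and we need no sieve. Lemma~\ref{lem:entropy} is Tao's entropy decrement argument~\cite{TaoElliott} in the telescoping form of Tao and Ter\"av\"ainen~\cite[Section 3]{TT}. We apply Pinsker's inequality to one prime at a time, so no concentration estimate is required. Studying correlations through their spectrum and its dilates by primes is in the spirit of Frantzikinakis and Host~\cite{FH}.

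\subsection{The pretentious case}

In~\cite[Section 4]{KMT}, a ``rotation trick'' first shows that $f$ differs from a character at finitely many primes. A long computation with Gauss and Ramanujan sums then reduces their number to one. We need neither step.

After removing a twist, we write $f=\prod_Pf_P$, where $f_P$ is a multiplicative character of the completion at $P$. If $P_1$ divides the conductor $Q$ and a second factor $f_{P_2}$ is nontrivial, then $f$ has a Fourier coefficient of size $\gg q^{-\deg D}$ at $1/D$ for each $D=QP_1^iP_2^j$. Every such $D$ of degree just above $H$ contributes $\gg1$ to $V_f(H)$, and there are $\gg H$ of them. By positivity, it does not matter how many other factors are nontrivial.

Over $\mb{Z}$, the Fourier coefficients of pretentious functions go back to Daboussi and Delange~\cite{DD}. Bazin and Klurman~\cite{BK} recently used them, in an $L^1$ problem, to detect primes at which a function differs from a character.

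\subsection{Structure of the Paper}

Section~\ref{sec:notation} fixes notation and states Weil's bound. Theorem~\ref{thm:main} and Corollary~\ref{cor:real} are proved in Section~\ref{sec:short}, and Theorem~\ref{thm:lex} in Section~\ref{sec:lex}.

\section{Notation}\label{sec:notation}

From now on $f:\mc{M}\to S^1$ is completely multiplicative. Implied constants may depend on $q$, and $\E$ denotes an average. The letters $P,R$ stand for primes (monic irreducibles), and $v_P,\phi,\mu,\Lambda$ have their usual meanings. The set $\mc{P}_d$ of primes of degree $d$ satisfies $q^d/(2d)\le|\mc{P}_d|\le q^d/d$, and $\E_{\mc{M}_d}\Lambda=1$.

For $\alpha=\sum_{j\le J}\alpha_jt^j\in\mb{F}_q((1/t))$ with $\alpha_J\ne0$, put $|\alpha|:=q^J$ and $\eF(\alpha):=\exp(2\pi i\operatorname{tr}_{\mb{F}_q/\mb{F}_p}(\alpha_{-1})/p)$, where $p$ is the characteristic. Thus $\eF(\alpha)=1$ if $|\alpha|\le q^{-2}$. The additive characters of $\mb{F}_q[t]$ are $M\mapsto\eF(\alpha M)$ with $\alpha\in\mb{T}:=\mb{F}_q((1/t))/\mb{F}_q[t]$. We write $\mc{O}_P$ for the $P$-adic completion of $\mb{F}_q[t]$, with its Haar probability measure. Its additive characters are $x\mapsto\eF(Ax/P^k)$ with $k\ge0$ and $P\nmid A$.

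For $\nu\ge0$, let $U_\nu$ be the group of the $q^\nu$ expressions $1+b_1t^{-1}+\dots+b_\nu t^{-\nu}$ under multiplication modulo $t^{-\nu-1}$. A \emph{short interval character} $\xi$ is a character of some $U_\nu$, evaluated at $G\in\mc{M}$ through $G/t^{\deg G}$. We also put $e_\theta(G):=e^{2\pi i\theta\deg G}$. The function $\xi e_\theta$ is constant on $\{G+M:\deg M<H\}$ once $\deg G\ge H+\nu$. Hence
\begin{equation}\label{eq:twist}
\text{multiplying $f$ by $\bar{\xi e_\theta}$ changes neither $\mc{S}_f$ nor $V_f$.}
\end{equation}

For $Q\in\mc{M}$, let $\mc{X}_{Q,\nu}$ be the character group of $\Gamma_{Q,\nu}:=(\mb{F}_q[t]/Q)^\times\times U_\nu$. Its elements, the \emph{Hayes characters} $\psi=\chi\xi$, are viewed as completely multiplicative functions on $\mc{M}$ that vanish when $(G,Q)\ne1$. If $n=\deg Q+\nu+H$ with $H\ge0$, then each class of $\Gamma_{Q,\nu}$ meets $\mc{M}_n$ in exactly one progression $\{G+QM:\deg M<H\}$. So for any $g:\mc{M}_n\to\mb{C}$, Parseval's identity gives
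\begin{equation}\label{eq:parseval}
\begin{split}
\sum_{\psi\in\mc{X}_{Q,\nu}}\big|\E_{\mc{M}_n}g\bar\psi\big|^2
&=\frac{\phi(Q)}{|Q|}\,\E_{G\in\mc{M}_n}1_{(G,Q)=1}\big|\E_{\deg M<H}\,g(G+QM)\big|^2\\
&\le\E_{\mc{M}_n}|g|^2.
\end{split}
\end{equation}

For nontrivial $\psi\in\mc{X}_{Q,\nu}$, Weil's Riemann hypothesis gives $\sum_{\mc{M}_d}\Lambda\psi\ll(\deg Q+\nu)q^{d/2}$; see~\cite[Theorem 3]{Rhin}. Proper prime powers contribute $O(q^{d/2})$, so
\begin{equation}\label{eq:weil}
\E_{P\in\mc{P}_d}\psi(P)\ll(\deg Q+\nu)q^{-d/2}.
\end{equation}

Finally, for functions bounded by $1$, the Granville--Soundararajan distance is defined by
\[
\mb{D}(g_1,g_2;N)^2:=\sum_{\deg P\le N}\frac{1-\operatorname{Re}g_1(P)\bar{g_2(P)}}{|P|}.
\]
It obeys the triangle inequality. We call $f$ \emph{pretentious} if $\mb{D}(f,\psi e_\theta;\infty)<\infty$ for some Hayes character $\psi$ and some $\theta\in[0,1]$.

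\section{The Short Sum Discrepancy}\label{sec:short}

\subsection{Reduction to the pretentious case}

\begin{prop}\label{prop:nonpret}
If $f$ is not pretentious, then $V_f(H)\ge q^H$ for all $H\ge1$.
\end{prop}

The proof uses four lemmas. Write
\[
a_n(\psi):=\E_{G\in\mc{M}_n}f(G)\bar{\psi(G)},\qquad c_n(B):=\E_{G\in\mc{M}_n}f(G+B)\bar{f(G)}.
\]
The first lemma selects the scales. It combines a weak form of Hal\'asz's theorem (compare~\cite{GHS}) with the standard fact, also used in~\cite{KMT}, that the character nearest to $f$ stabilizes.

\begin{lem}\label{lem:long}
If $f$ is not pretentious, there are integers $N_i\to\infty$ such that $a_n(\psi)=o(1)$ as $i\to\infty$, uniformly for $n\ge N_i$ and $\psi\in\mc{X}_{Q,\nu}$ with $\deg Q+\nu\le4N_i$.
\end{lem}

\begin{proof}
Let $\Delta=\Delta(N)$ be the minimum of $\mb{D}(f,\psi e_\theta;N)^2$ over $\theta\in[0,1]$ and $\psi$ with $\deg Q+\nu\le4N$. Take such a $\psi$ and $n\ge N$, and put $\lambda_d:=\E_{\mc{M}_d}\Lambda f\bar\psi$, so that $|\lambda_d|\le1$. By the Euler product, the numbers $a_m=a_m(\psi)$ with $m\le n$ are the first Taylor coefficients of $F(z):=\exp(\sum_{d\le n}\lambda_dz^d/d)$. Moreover
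\[
\log|F(e^{-2\pi i\theta})|\le\log n-\mb{D}(f,\psi e_\theta;n)^2+O(1),
\]
so $|F|\ll ne^{-\Delta}$ on the unit circle. In the identity $zF'(z)=F(z)\sum_{d\le n}\lambda_dz^d$, comparing coefficients and applying Parseval give, respectively,
\[
n|a_n|\le\sum_{m<n}|a_m|,\qquad\sum_{m\le n}m^2|a_m|^2\ll n^3e^{-2\Delta}.
\]
Bound the terms $m<K:=\lceil ne^{-2\Delta/3}\rceil$ trivially and the rest by Cauchy--Schwarz. This gives $n|a_n|\ll K+K^{-1/2}n^{3/2}e^{-\Delta}$, whence $a_n\ll e^{-2\Delta/3}+1/N$. It therefore suffices to show that $\Delta(N)$ is unbounded.

Suppose it is bounded, with minimizers $\psi_N,\theta_N$. Replace the Dirichlet factor of $\psi_N$ by the primitive character inducing it; this at most doubles $\mb{D}^2$. The triangle inequality gives
\[
\mb{D}(\psi_Ne_{\theta_N},\psi_{N+1}e_{\theta_{N+1}};N)^2\ll_f1.
\]
If $\psi_N\ne\psi_{N+1}$, then $\psi_N\bar{\psi_{N+1}}$ is nontrivial, and by~\eqref{eq:weil} the primes with $3\log_qN\le\deg P\le N$ contribute $\gg\log N$ to the left side. Hence $\psi_N$ equals a fixed $\psi$ for all large $N$. If $\theta$ is a limit point of $(\theta_N)$, then $\mb{D}(f,\psi e_\theta;y)\ll_f1$ for every $y$. So $f$ is pretentious, a contradiction.
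\end{proof}

By~\eqref{eq:parseval}, the next lemma bounds short averages in terms of long ones.

\begin{lem}\label{lem:short}
Let $H$ be large in terms of $q$, let $n\ge H^2$, and let $X=\mc{X}_{Q,\nu}$ with $\deg Q+\nu=n-H$. Then
\[
\sum_{\psi\in X}|a_n(\psi)|^2\ll\frac1{\log H}+\max_{n/2\le m\le n}\,\max_{\psi\in X}|a_m(\psi)|^2.
\]
\end{lem}

\begin{proof}
Put $\pi_d(\psi):=\E_{\mc{P}_d}f\bar\psi$, and let $\|\cdot\|_S$ be the $\ell^2$ norm on a set $S\subset X$.

\textbf{Step 1: Extracting a prime factor.} Let $2\le2u\le v\le n/2$ and $L:=\sum_{u<\deg P\le v}|P|^{-1}\gg\log(v/u)$. The events $P\mid G$ with $\deg P\le n/2$ are pairwise independent on $\mc{M}_n$. So $w(G):=L^{-1}\sum_{u<\deg P\le v}1_{P\mid G}$ satisfies $\E_{\mc{M}_n}|w-1|^2\le1/L$. The function $\psi\mapsto\E_{\mc{M}_n}wf\bar\psi$ is a convex combination of the functions $\pi_da_{n-d}$ with $u<d\le v$. Applying~\eqref{eq:parseval} to $(w-1)f$, we obtain for every $S\subset X$
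\begin{equation}\label{eq:TK}
\|a_n\|_S^2\ll\frac1{\log(v/u)}+\max_{u<d\le v}\|\pi_da_{n-d}\|_S^2.
\end{equation}

\textbf{Step 2: Amplification.} Put
\[
\e:=H^{-1/8},\qquad\delta_d:=q^{\sqrt d-\e d},\qquad E_d:=\{\psi\in X:|\pi_d(\psi)|>\delta_d\}.
\]
We claim that
\begin{equation}\label{eq:amp}
\delta_d\|a_{n-d}\|_{E_\ell}\le q^{-\sqrt d}\qquad\text{if }\ell>\sqrt H\text{ and }\ell^2\le d\le\min(\ell^{16},n).
\end{equation}
Let $k:=\lceil d/\ell\rceil$. Let $D$ be a product of $k$ independent uniform elements of $\mc{P}_\ell$, and $D'$ an independent copy of $D$. Then $(\pi_\ell^ka_{n-d})(\psi)$ is the mean of $Wf\bar\psi$ on $\mc{M}_{n-d+k\ell}$, where $W(G):=\E_D|D|1_{D\mid G}$. Since $d\le k\ell\le2d$, the bound~\eqref{eq:parseval} applies and gives
\begin{align*}
\|\pi_\ell^ka_{n-d}\|_X^2&\le\E W^2\le\E_{D,D'}|(D,D')|\le\E_D\big(\E_{P\in\mc{P}_\ell}|(D,P)|\big)^k\\
&\le\big(1+kq^\ell/|\mc{P}_\ell|\big)^k\le(5d)^k.
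\end{align*}
As $k\ell-d<\ell\le\sqrt d\le k$, we have $\delta_d\delta_\ell^{-k}\le q^{k(2-\sqrt\ell)}$. For large $H$, the left side of~\eqref{eq:amp} is therefore at most
\[
\delta_d\delta_\ell^{-k}(5d)^{k/2}\le\big(\sqrt5\,\ell^8q^{2-\sqrt\ell}\big)^k\le q^{-k}\le q^{-\sqrt d}.
\]

\textbf{Step 3: Sorting the characters.} Let $u_0:=\sqrt H$, $u_{j+1}:=u_j^4$ and $J_j:=(u_j,u_j^2]$. Define $r\ge0$ by $u_{r+1}\le n<u_{r+2}$. Put $\psi$ in $S_j$ if $j$ is the least index in $\{0,\dots,r\}$ with $\psi\notin\bigcup_{d\in J_j}E_d$. Put it in $S_*$ if there is no such index.

For $d\in J_0$ we have $d\le H$, so $\|a_{n-d}\|_X\le1$ by~\eqref{eq:parseval}. Thus $\|\pi_da_{n-d}\|_{S_0}\le\delta_d\le q^{-\sqrt d}$. For $1\le j\le r$, the set $S_j$ is covered by the $E_\ell$ with $\ell\in J_{j-1}$. So~\eqref{eq:amp} gives $\|\pi_da_{n-d}\|_{S_j}^2\le dq^{-2\sqrt d}$ for $d\in J_j$. Using~\eqref{eq:TK} on each $S_j$ with the range $J_j$, we find
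\[
\sum_{j=0}^r\|a_n\|_{S_j}^2\ll\sum_{j\ge0}\frac1{\log u_j}\ll\frac1{\log H}.
\]

The set $S_*$ is covered by the $E_\ell$ with $\ell\in J_r$. Since $a_0\equiv1$, the case $d=n$ of~\eqref{eq:amp} gives $|S_*|\le q^{2\e n}$. For $d>5\e n$, consider the Gram matrix of $S_*$ in $L^2(\mc{P}_d)$, with the uniform probability measure. Its diagonal entries are at most $1$, and the others are $O(nq^{-d/2})$ by~\eqref{eq:weil}. Its operator norm is thus at most $1+O(nq^{-\e n/2})$, which is $O(1)$ because $\e n\ge n^{15/16}$. Hence $\|\pi_d\|_{S_*}\ll1$. Applying~\eqref{eq:TK} to $S_*$ with the range $(5\e n,n/2]$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $B\in\mb{F}_q[t]\setminus\{0\}$ and $y\in\mb{N}$. If $n$ is large in terms of $B$ and $y$, then
\[
\sum_{\deg P\le y}\frac{|c_{n-\deg P}(B)-c_n(PB)|^2}{|P|}\ll|B|.
\]
\end{lem}

\begin{proof}
Write $\mb{H}$ for entropy and $\mb{I}$ for mutual information. Let $G$ be uniform in $\mc{M}_n$, and let $Y_P$ be its remainder on division by $P$. For large $n$, the $Y_P$ with $\deg P\le y$ are independent. Given $G$, choose independent variables $Z(M)\in\{\pm1\pm i\}$, for $\deg M<n$, with independent real and imaginary parts and with mean $f(G+M)$. Put
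\begin{gather*}
Z_d:=(Z(M))_{\deg M\le d+\deg B},\qquad Y_{<d}:=(Y_P)_{\deg P<d},\\
\eta_d:=q^{-d}\,\mb{H}(Z_d\mid Y_{<d}).
\end{gather*}
The tuple $Z_{d+1}$ consists of $q$ translates of $Z_d$. Translating $G$ preserves its law and only relabels the values of $Y_{<d+1}$. So these translates all have the same entropy given $Y_{<d+1}$, and $\eta_{d+1}\le q^{-d}\,\mb{H}(Z_d\mid Y_{<d+1})$. For $d\le y$ it follows that
\[
q^d(\eta_d-\eta_{d+1})\ge\mb{I}\big(Z_d;(Y_P)_{P\in\mc{P}_d}\mid Y_{<d}\big)\ge\sum_{P\in\mc{P}_d}\big(\mb{H}(Y_P)-\mb{H}(Y_P\mid Z_d)\big),
\]
the last step by the independence of the $Y_P$ and subadditivity. Dividing by $q^d$ and summing,
\begin{equation}\label{eq:info}
\sum_{\deg P\le y}\frac{\mb{I}(Z_{\deg P};Y_P)}{|P|}\le\eta_1\le q|B|\log4.
\end{equation}

For $P\in\mc{P}_d$, consider the function $\Phi(Z_d,Y_P):=Z(PB-Y_P)\bar{Z(-Y_P)}$, which has modulus $2$. Write $G=PG'+Y_P$, so that $G'$ is uniform in $\mc{M}_{n-d}$. Then
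\[
\E\,\Phi(Z_d,Y_P)=\E f(PG'+PB)\bar{f(PG')}=c_{n-d}(B).
\]
If $Y_P$ is replaced by a copy independent of $G$ and $Z$, the expectation becomes $c_n(PB)$, by translation invariance. Pinsker's inequality bounds the $\ell^1$ distance between these two joint laws by $(2\,\mb{I}(Z_d;Y_P))^{1/2}$. Hence $|c_{n-d}(B)-c_n(PB)|^2\le8\,\mb{I}(Z_d;Y_P)$, and~\eqref{eq:info} gives the claim.
\end{proof}

The last lemma is classical~\cite{Hayes,Rhin}.

\begin{lem}\label{lem:primes}
If $\alpha\in\mb{F}_q((1/t))\setminus\mb{F}_q(t)$, then $\E_{P\in\mc{P}_d}\eF(\alpha P)\to0$ as $d\to\infty$.
\end{lem}

\begin{proof}
Let $m:=\lfloor d/2\rfloor$. By Dirichlet's approximation theorem, $\alpha=A/Q+\beta$ with $(A,Q)=1$, $\deg Q\le m$ and $|Q\beta|<q^{-m}$. Put $\nu:=d-m-\deg Q$. For $G\in\mc{M}_d$, the value $\eF(\beta G)$ depends only on the image of $G$ in $U_\nu$. So $\eF(\alpha G)=\eF(AG/Q)\eF(\beta G)$ defines a function of modulus one on $\Gamma_{Q,\nu}$. Its mean has modulus at most $1/\phi(Q)$, since the first factor has mean $\mu(Q)/\phi(Q)$. Its Fourier coefficients have $\ell^1$ norm at most $|\Gamma_{Q,\nu}|^{1/2}\le q^{(d-m)/2}$. By~\eqref{eq:weil},
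\[
\E_{P\in\mc{P}_d}\eF(\alpha P)\ll1/\phi(Q)+dq^{-m/2}.
\]
Since $\alpha$ is irrational, $\phi(Q)\to\infty$ with $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonpret}]
Take $N_i$ from Lemma~\ref{lem:long}, and pass to a subsequence along which
\[
c(B):=\lim_{i\to\infty}\E_{3N_i<n\le4N_i}\,c_n(B)
\]
exists for every $B\in\mb{F}_q[t]$. The function $c$ is positive definite and $c(0)=1$. By Bochner's theorem, $c(B)=\int_{\mb{T}}\eF(\alpha B)\,d\sigma(\alpha)$ for a probability measure $\sigma$.

For $Q\in\mc{M}$ and any large $H$ we have
\begin{align*}
\sigma(\{\alpha\in\mb{T}:Q\alpha=0\})&\le\int_{\mb{T}}\big|\E_{\deg M<H}\,\eF(\alpha QM)\big|^2\,d\sigma(\alpha)\\
&=\lim_{i\to\infty}\E_{3N_i<n\le4N_i}\E_{G\in\mc{M}_n}\big|\E_{\deg M<H}f(G+QM)\big|^2.
\end{align*}
Sort $G$ according to $D=(G,Q)$ and factor out $f(D)$. By~\eqref{eq:parseval} with $\nu=n-\deg Q-H$, followed by Lemmas~\ref{lem:short} and~\ref{lem:long}, the average over $G$ is
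\[
\ll_Q\sum_{D\mid Q}\ \sum_{\psi\in\mc{X}_{Q/D,\nu}}|a_{n-\deg D}(\psi)|^2\ll_Q\frac1{\log H}+o_{i\to\infty}(1).
\]
Letting $H\to\infty$, we see that $\sigma$-almost every $\alpha$ is irrational.

Fix $B\ne0$. Lemma~\ref{lem:primes} and dominated convergence give $\E_{P\in\mc{P}_d}c(PB)\to0$ as $d\to\infty$. On the other hand, average Lemma~\ref{lem:entropy} over $3N_i<n\le4N_i$, and let $i\to\infty$ and then $y\to\infty$. By Cauchy--Schwarz,
\[
\sum_{d\ge1}\frac1d\,\big|c(B)-\E_{P\in\mc{P}_d}c(PB)\big|^2<\infty.
\]
Hence $c(B)=0$. Expanding the square in the definition of $V_f$ now gives $V_f(H)\ge q^H\sum_{\deg B<H}c(B)=q^H$ for every $H\ge1$.
\end{proof}

\subsection{The case of pretentious functions}

\begin{prop}\label{prop:pret}
If $f$ is pretentious but not of the form~\eqref{eq:form}, then $V_f(H)\gg_fH$ for all large $H$.
\end{prop}

By~\eqref{eq:twist} we may assume that $\mb{D}(f,\chi;\infty)<\infty$ for a primitive Dirichlet character $\chi$ modulo $Q$, where possibly $Q=1$. Factor $\chi=\prod_P\chi_P$, with $\chi_P$ primitive modulo $P^{v_P(Q)}$; thus $\chi_P\equiv1$ for $P\nmid Q$. Define a multiplicative map $f_P:\mc{O}_P\setminus\{0\}\to S^1$ by
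\[
f_P(P^ju):=z_P^j\chi_P(u)\quad(u\in\mc{O}_P^\times),\qquad z_P:=f(P)\prod_{R\ne P}\bar{\chi_R(P)}.
\]
Then $f=\prod_Pf_P$ on $\mc{M}$, as one checks on primes. For $P\nmid Q$ we have $z_P=f(P)\bar{\chi(P)}$, so
\begin{equation}\label{eq:conv}
\sum_P\frac{|1-z_P|^2}{|P|}<\infty.
\end{equation}
For $k\ge0$ and $D\in\mc{M}$, put
\[
\tau_P(k):=\Big|\int_{\mc{O}_P}f_P(x)\eF(Ax/P^k)\,dx\Big|\le1,\qquad\tau(D):=\prod_P\tau_P(v_P(D)).
\]
Here $A$ is coprime to $P$; the substitution $x\mapsto x/A$ shows that its choice is irrelevant.

\begin{lem}\label{lem:local}
With this notation, the following hold.
\begin{enumerate}
\item For each $D\in\mc{M}$, we have $|\E_{G\in\mc{M}_n}f(G)\eF(G/D)|\to\tau(D)$ as $n\to\infty$.
\item $\prod_{P\nmid Q}\tau_P(0)>0$.
\item If $f_P\not\equiv1$, there is $\kappa_P>0$ such that $\tau_P(k)=\kappa_P|P|^{-k}$ for all $k\ge\max(1,v_P(Q))$.
\end{enumerate}
\end{lem}

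\begin{proof}
(1) Let $y\ge\deg(QD)$, and split $\prod_Pf_P$ as $f_{\le y}f_{>y}$ according to $\deg P$. The sets $\mc{M}_n$ equidistribute in $\prod_{\deg P\le y}\mc{O}_P$, and each $f_P$ is locally constant away from $0$. Expanding $1/D$ in partial fractions, we get
\[
\lim_{n\to\infty}\big|\E_{G\in\mc{M}_n}f_{\le y}(G)\eF(G/D)\big|=\prod_{\deg P\le y}\tau_P(v_P(D)).
\]
Write $z_P=e^{i\vartheta_P}$ with $|\vartheta_P|\le\pi$, and let $s(G):=\sum_{P\mid G,\ \deg P>y}\vartheta_P$. Then $f_{>y}=e^{is}$ outside a proportion at most $\sum_{\deg P>y}|P|^{-2}$ of $\mc{M}_n$. Primes of degree at most $n/2$ divide $G$ pairwise independently, and at most one larger prime divides $G$. So the variance of $s$ on $\mc{M}_n$ is $\ll\sum_{\deg P>y}\vartheta_P^2/|P|$. By~\eqref{eq:conv}, $f_{>y}$ lies within $o_{y\to\infty}(1)$ in $L^1(\mc{M}_n)$ of some constant of modulus one, uniformly in $n$. Let $n\to\infty$ and then $y\to\infty$.

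(2) For $P\nmid Q$, summing a geometric series gives $\int f_P=(|P|-1)/(|P|-z_P)$. Thus $\tau_P(0)^{-2}=1+|P|\,|1-z_P|^2/(|P|-1)^2$, and~\eqref{eq:conv} applies.

(3) Let $k\ge r:=\max(1,v_P(Q))$. The function $f_P1_{\mc{O}_P^\times}$ is periodic modulo $P^k$, so the units contribute nothing to the integral defining $\tau_P(k+1)$. Substituting $x=Px'$ in the rest gives $\tau_P(k+1)=\tau_P(k)/|P|$.

Suppose that $\tau_P(r)=0$. Then all Fourier coefficients of $f_P$ with denominator $P^k$, $k\ge r$, vanish. So $f_P$ agrees almost everywhere with a function periodic modulo $P^r$, and by continuity it is constant on $P^r\mc{O}_P\setminus\{0\}$. But then $f_P(x)=f_P(P^rx)/f_P(P^r)=1$ for all $x\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pret}]
If $D=1$ or $\deg D>H$, then $\eF(M/D)=1$ whenever $\deg M<H$. Hence, for $n\ge H$,
\[
\E_{G\in\mc{M}_n}\Big(\sum_{\deg M<H}f(G+M)\Big)\eF(G/D)=q^H\,\E_{G\in\mc{M}_n}f(G)\eF(G/D).
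\]
Any finitely many of the functions $G\mapsto\eF(G/D)$, $D\in\mc{M}$, are orthonormal on $\mc{M}_n$ for large $n$. Bessel's inequality and Lemma~\ref{lem:local}(1) therefore give
\begin{equation}\label{eq:bessel}
V_f(H)\ge q^{2H}\Big(\tau(1)^2+\sum_{\deg D>H}\tau(D)^2\Big).
\end{equation}
If $Q=1$, then $\tau(1)>0$ by Lemma~\ref{lem:local}(2), and we are done.

Otherwise, note that $f_P\not\equiv1$ for every $P\mid Q$, and pick $P_1\mid Q$. There is a prime $P_2\ne P_1$ with $f_{P_2}\not\equiv1$. If there were not, $Q$ would be a power of $P_1$ and $f=f_{P_1}$ would have the form~\eqref{eq:form}. By parts (2) and (3) of Lemma~\ref{lem:local},
\[
\tau(D)\gg_f|D|^{-1}\qquad\text{for }D=QP_1^iP_2^j,\quad i,j\ge1.
\]
For each of the $\gg_fH$ values $j\ge1$ with $\deg(QP_2^j)\le H$, choose $i$ so that $H<\deg D\le H+\deg P_1$. These $D$ are distinct, and each contributes $\gg_f1$ to~\eqref{eq:bessel}.
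\end{proof}

\subsection{Characters of prime power modulus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part b) follows from Propositions~\ref{prop:nonpret} and~\ref{prop:pret}. For part a) we use orthogonality, as in~\cite{KMT}. By~\eqref{eq:twist} we may assume that
\[
f(G)=\sum_{j\ge0}f(P)^j1_{P^j\mid G}\,\chi(G/P^j).
\]
Sum this over an interval $I=\{G_0+M:\deg M<H\}$ with $\deg G_0\ge H$. Let $j_0\ge0$ be least with $(j_0+k)\deg P>H$. For $j<j_0$, the quotients $G/P^j$ of the multiples of $P^j$ in $I$ cover the residues modulo $P^k$ equally often. So these $j$ contribute $0$. The remaining terms are supported on the multiples of $P^{j_0}$ in $I$, and there are at most $\max(1,q^{H-j_0\deg P})\le q^{k\deg P}$ of those.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Suppose that $f$ is real and satisfies~\eqref{eq:form}, with $\xi$ a character of $U_\nu$. Then $\chi^2\xi^2e_{2\theta}(G)=1$ whenever $P\nmid G$. Each class of $\Gamma_{P^k,\nu}$ contains polynomials of every large degree. The identity class gives $2\theta\in\mb{Z}$, and the other classes then give $\xi^2\equiv1$. If $q$ is odd, then $U_\nu$ has odd order, so $\xi\equiv1$. The corollary now follows from Theorem~\ref{thm:main}.
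\end{proof}

\section{The Lexicographic Discrepancy}\label{sec:lex}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
Suppose that $\mc{L}_f<\infty$. Since $\langle t^LG+M\rangle=q^L\langle G\rangle+\langle M\rangle$ for $\deg M<L$, we have
\begin{equation}\label{eq:lex}
\Big|\sum_{\langle M\rangle<N}f(t^LG+M)\Big|\le2\mc{L}_f\qquad(G\in\mc{M},\ N\le q^L).
\end{equation}
The case $N=q^L$ shows that $\mc{S}_f<\infty$. By Theorem~\ref{thm:main}, $f=f_P\xi e_\theta$, where $f_P(P^ju)=z^j\chi(u)$ for $u\in\mc{O}_P^\times$, with $|z|=1$ and $\chi$ primitive modulo $P^k$. For $G$ of large degree,~\eqref{eq:lex} holds with $f_P$ in place of $f$. As in~\cite{KMT}, the prime $t$ is treated separately.

\textbf{Case 1: $P\ne t$.} The sets $t^L\mc{M}_n$ equidistribute in $\mc{O}_P$. So $x\mapsto\sum_{\langle M\rangle<N}f_P(x+M)$ has norm at most $2\mc{L}_f$ in $L^2(\mc{O}_P)$. Bessel's inequality and Lemma~\ref{lem:local}(3) give
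\[
\sum_{j\ge k}|P|^{-2j}|K_j(N)|^2\ll_f1,\qquad\text{where }K_j(N):=\sum_{\langle M\rangle<N}\eF(M/P^j).
\]
The summand in $K_j$ is constant on consecutive blocks of $b=|P|^j/q$ terms. On each block, $K_j(N)$ runs through an arithmetic progression whose difference has modulus one. Its mean square there is thus at least $(b^2-1)/12$. After averaging over $1\le N\le q^L$, every $j$ with $k<j\le L/\deg P$ contributes $\gg1$. This is impossible for large $L$.

\textbf{Case 2: $P=t$.} Define $F(\langle M\rangle):=f_t(M)$ for $M\ne0$, and $T(N):=\sum_{1\le m\le N}F(m)$. Then $F(qm)=zF(m)$. If $q^j\nmid m$, then $F(m)$ is determined by $m$ modulo $q^{j+k}$. Taking $L$ large in~\eqref{eq:lex} therefore shows that $T$ is bounded.

Let $q^k\mid N$. The terms of $T(qN)$ with $q\nmid m$ cancel by orthogonality, so $T(qN)=zT(N)$. For large $L$ it follows that
\[
T(q^LN+N)=T(q^LN)+T(N)=(z^L+1)T(N).
\]
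Now $q^LN+N$ is again a multiple of $q^k$, and $z^L$ returns arbitrarily close to $1$. Since $T$ is bounded, it must vanish on all multiples of $q^k$. In particular,
\[
\sum_{0\le j<q^k}F(q^{2k}m-j)=0\qquad(m\ge1).
\]
The terms with $j\ne0$ do not depend on $m$. Hence neither does the remaining term $z^{2k}F(m)$. So $F$ is constant, which is absurd because $\chi$ is non-principal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} P. Bazin and O. Klurman, \emph{The inverse Littlewood problem for multiplicative functions}, arXiv:2611.24117.

\bibitem{DD} H. Daboussi and H. Delange, \emph{On multiplicative arithmetical functions whose modulus does not exceed one}, J. London Math. Soc. (2) \textbf{26} (1982).

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. (2) \textbf{187} (2018).

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{Mean values of multiplicative functions over function fields}, Res. Number Theory \textbf{1} (2015); arXiv:1504.05409.

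\bibitem{Hayes} D. R. Hayes, \emph{The expression of a polynomial as a sum of three irreducibles}, Acta Arith. \textbf{11} (1966).

\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Beyond the Erd\H{o}s discrepancy problem in function fields}, arXiv:2202.10370.

\bibitem{KMTcorr} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Correlations of multiplicative functions in function fields}, Mathematika \textbf{69} (2023); arXiv:2009.13497.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016).

\bibitem{Rhin} G. Rhin, \emph{R\'epartition modulo $1$ dans un corps de s\'eries formelles sur un corps fini}, Dissertationes Math. \textbf{95} (1972).

\bibitem{TaoEDP} T. Tao, \emph{The Erd\H{o}s discrepancy problem}, Discrete Anal. 2016:1; arXiv:1509.05363.

\bibitem{TaoElliott} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016); arXiv:1509.05422.

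\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Odd order cases of the logarithmically averaged Chowla conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018); arXiv:1710.02112.

\end{thebibliography}

\end{document}
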